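\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\bg}{\overline{g}_2}
\newcommand{\BH}{\mathcal{BH}}

\title{A sharp balanced lower bound theorem\\ for the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klee proved that a pure balanced $(d-1)$-dimensional simplicial complex with connected links satisfies $h_2\ge\binom d2 m$, where $m$ is the minimum number of generators of its fundamental group. We strengthen this inequality for $d\ge4$. For balanced normal pseudomanifolds, and more generally whenever the one-dimensional links are $2$-connected, we obtain
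\[
h_2\ \ge\ 2\binom d2 m+\frac{d-1}{2}\,h_1 .
\]
A normal pseudomanifold attains equality if and only if it lies in the balanced Walkup class. For balanced pseudomanifolds this improves both coefficients in the bound of Murai and Novik. It also replaces the first Betti number by $m$ in a theorem of Juhnke-Kubitzke, Murai, Novik and Sawaske.
\end{abstract}

\section{Introduction}

Let $\Delta$ be a finite simplicial complex of dimension $d-1$ with $f_0$ vertices and $f_1$ edges. Put $h_1=f_0-d$, $h_2=f_1-(d-1)f_0+\binom d2$, and
\begin{equation}\label{eq:g}
\bg=2h_2-(d-1)h_1=2f_1-3(d-1)f_0+2d(d-1).
\end{equation}
The \emph{rank} $\rk H$ of a group $H$ is its minimum number of generators. For connected $\Delta$ we write $m(\Delta)=\rk\pi_1(\Delta)$.

The complex is \emph{balanced} if it is equipped with a proper vertex coloring by $d$ colors. In that case $f_a$ is the number of vertices of color $a$, and $f_{ab}$ is the number of \emph{$ab$-edges}, that is, edges whose ends have colors $a$ and $b$. Set
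\[
h_a=f_a-1,\qquad h_{ab}=f_{ab}-f_a-f_b+1 .
\]
Letter subscripts $a,b,c$ always denote colors. We have $h_1=\sum_a h_a$ and $h_2=\sum_{\{a,b\}}h_{ab}$.

Call $\Delta$ \emph{normal} if it is pure and the link of every face with at most $d-2$ vertices, including the empty face, is connected. Call it \emph{doubly normal} if, in addition, the link of every face with exactly $d-2$ vertices is a $2$-connected graph. If all these graphs are cycles, $\Delta$ is a \emph{normal pseudomanifold}. Every triangulation of a connected closed manifold is a normal pseudomanifold.

A \emph{balanced connected sum} removes a facet from each of two balanced complexes and identifies the boundaries of these facets, preserving colors. A \emph{balanced handle addition} does the same with two disjoint facets of one complex, provided that no two identified vertices have a common neighbor. The \emph{balanced Walkup class} $\BH^d$ of \cite{KN} consists of the complexes obtained from boundaries of $d$-dimensional cross-polytopes by these two operations. Those obtained by connected sums alone are the \emph{stacked cross-polytopal spheres}.

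\subsection*{Previous results}

Klee \cite{Klee} proved that every balanced normal complex satisfies
\begin{equation}\label{eq:klee}
h_2\ge\binom d2 m(\Delta).
\end{equation}
Murai and Novik \cite{MN} removed the balancedness assumption from \eqref{eq:klee}. They also proved Kalai's conjecture that every normal pseudomanifold with $d\ge4$ satisfies
\begin{equation}\label{eq:MN}
h_2\ge\binom{d+1}2 m(\Delta)+h_1 .
\end{equation}

The balanced lower bound theorem states that $\bg\ge0$. It is due to Goff, Klee and Novik \cite{GKN} for spheres, to Browder and Klee \cite{BK} for manifolds, to Klee and Novik \cite{KN} for normal pseudomanifolds, and to Oba \cite{Oba} for minimal cycles. For $d\ge4$, Klee and Novik conjectured the refinement
\begin{equation}\label{eq:betti}
\bg\ge4\binom d2\beta_1(\Delta;\mathbb F),
\end{equation}
with equality exactly on $\BH^d$. They stated it for orientable homology manifolds and also proposed it for normal pseudomanifolds \cite[\S3.3 and Conjecture 4.14]{KN}. Juhnke-Kubitzke, Murai, Novik and Sawaske \cite{JMNS} proved \eqref{eq:betti} for connected balanced closed $\mathbb F$-homology manifolds, with the characterization of equality when $d\ge5$. They also gave an extension to Buchsbaum* complexes.

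To my knowledge, \eqref{eq:MN} and \eqref{eq:betti} are the best previous bounds of this kind. The first does not use the coloring. The second sees only homology, and $m(\Delta)$ can be arbitrarily large when $H_1(\Delta;\mathbb Z)=0$.

\subsection*{New results}

For a connected subcomplex $\Sigma\subseteq\Delta$, let $m(\Sigma,\Delta)$ be the least rank of a subgroup of $\pi_1(\Delta)$ that contains the image of $\pi_1(\Sigma)$. In particular, $m(\Delta,\Delta)=m(\Delta)$.

\begin{theorem}\label{thm:general}
Let $\Delta$ be a balanced normal complex of dimension $d-1\ge3$. Let $\Sigma\subseteq\Delta$ be a $(d-1)$-dimensional subcomplex that is doubly normal or is a single simplex. Then for any three distinct colors $a,b,c$,
\begin{equation}\label{eq:flag}
h_{ab}(\Delta)+h_{ac}(\Delta)\ \ge\ 2m(\Delta)+2m(\Sigma,\Delta)+h_b(\Sigma)+h_c(\Sigma).
\end{equation}
Consequently,
\begin{equation}\label{eq:general}
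h_2(\Delta)\ \ge\ \binom d2 m(\Delta)+\binom d2 m(\Sigma,\Delta)+\frac{d-1}2\,h_1(\Sigma).
\end{equation}
\end{theorem}

Klee's inequality \eqref{eq:klee} is the case in which $\Sigma$ is a simplex. Every other admissible $\Sigma$ gives a strictly larger lower bound. The case $\Sigma=\Delta$ gives a sharp result.

\begin{theorem}\label{thm:sharp}
Every balanced doubly normal complex $\Delta$ of dimension $d-1\ge3$ satisfies
\begin{equation}\label{eq:sharp}
h_2\ \ge\ 2\binom d2 m(\Delta)+\frac{d-1}2\,h_1,
\qquad\text{that is,}\qquad \bg\ \ge\ 4\binom d2 m(\Delta).
\end{equation}
If $\Delta$ is a normal pseudomanifold, equality holds if and only if $\Delta\in\BH^d$.
\end{theorem}

Both coefficients in \eqref{eq:sharp} exceed those in \eqref{eq:MN} for every $d\ge4$. For a balanced closed $3$-manifold, for example, the lower bounds on $h_2$ given by \eqref{eq:klee}, \eqref{eq:MN} and \eqref{eq:sharp} are $6m$, $10m+h_1$ and $12m+\frac32h_1$.

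We also obtain the Klee--Novik conjecture for all normal pseudomanifolds, including the equality case for $d=4$.

\begin{corollary}\label{cor}
Let $\Delta$ be a balanced normal pseudomanifold of dimension $d-1\ge3$. Then \eqref{eq:betti} holds over every field, with equality if and only if $\Delta\in\BH^d$. Moreover,
\[
f_0\ \ge\ \frac d2\Bigl(3+\sqrt{1+8m(\Delta)}\Bigr).
\]
\end{corollary}

\subsection*{Method}

We grow a subgroup of $\pi_1(\Delta)$ together with an invariant set of vertices in the universal cover. The growth is paid for by a potential whose initial value is a combination of face numbers. Adding a vertex link lowers the potential by at least one for each unit of growth, which recovers \eqref{eq:klee}. The main point, Lemma~\ref{lem:two}, is that a doubly normal two-dimensional link can be added so that the potential drops at least twice as fast.

Several ingredients are borrowed. Averaging over triples of colors comes from \cite{GKN}, and passing through links of faces of the complementary colors comes from \cite{KN}. The function $\delta$ below is a predimension in the sense of Hrushovski \cite{Hr}, in the form used for linear spaces in \cite{BP}. Lemma~\ref{lem:absorb} is in the spirit of Stallings' folds \cite{St}. Reading an $st$-ordering in both directions is a device familiar from Itai and Rodeh \cite{IR}.

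\section{States in the universal cover}\label{sec:states}

Let $\Delta$ be balanced and normal with $d\ge4$. Let $\tD$ be its universal cover, with the lifted coloring. The group $\Gamma=\pi_1(\Delta)$ acts freely on the vertices of $\tD$ and preserves colors.

Call a set of vertices of $\tD$ \emph{embedded} if it meets each $\Gamma$-orbit at most once. Such a set is finite, and its translates by distinct elements of $\Gamma$ are disjoint. Since $\Delta$ is a simplicial complex, each closed vertex star of $\tD$ maps isomorphically onto a closed vertex star of $\Delta$. In particular, its vertex set is embedded.

Fix distinct colors $a,b,c$. For a subcomplex $K\subseteq\tD$, let
\begin{itemize}
\item $X(K)$ be the set of its vertices of color $b$ or $c$;
\item $Z(K)$ be the set of its vertices of color $a$;
\item $N_K(z)$, for $z\in Z(K)$, be the set of $x\in X(K)$ with $\{z,x\}\in K$.
\end{itemize}
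For $K=\tD$ we write $X$, $Z$ and $N(z)$. Each $N(z)$ is embedded and has at least two elements. We regard edges as two-element sets, and write $t_+=\max(t,0)$.

A \emph{state} is a pair $\sigma=(H,A)$ in which $H\le\Gamma$ is finitely generated and $A\subseteq X$ is a union of finitely many $H$-orbits containing at least one $bc$-edge. We say that $\sigma$ \emph{contains} a set if $A$ does. The \emph{size} of $\sigma$ is the nonnegative integer
\[
s(\sigma)=|A/H|+2\rk H-2 .
\]
Write $(H,A)\le(H',A')$ if $H\subseteq H'$ and $A\subseteq A'$. A state $\sigma$ is \emph{closed} if $s(\sigma')\ge s(\sigma)$ for all $\sigma'\ge\sigma$. Given any state $\sigma$, a state of minimum size among those $\ge\sigma$ is closed and has size at most $s(\sigma)$. We call it a \emph{closure} of $\sigma$.

For a state $\sigma=(H,A)$ and a finite set $Y\subseteq X$, define
\[
\delta_\sigma(Y)=|Y|-\sum_{\gamma H\in\Gamma/H}\bigl(|Y\cap\gamma A|-2\bigr)_+ .
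\]
Only finitely many terms are nonzero. Indeed, for a fixed vertex $y$, the map $\gamma H\mapsto H\gamma^{-1}y$ injects the cosets with $y\in\gamma A$ into $A/H$. The function $\delta_\sigma$ is $\Gamma$-invariant. Since $t\mapsto(t-2)_+$ is convex, it is also submodular:
\begin{equation}\label{eq:submod}
\delta_\sigma(Y)+\delta_\sigma(Y')\ge\delta_\sigma(Y\cup Y')+\delta_\sigma(Y\cap Y').
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $\sigma=(H,A)$ be a state and let $Y\subseteq X$ be embedded, with $|Y\cap A|\ge2$. There is a state $\sigma'=(H',A')\ge\sigma$ containing $Y$ such that
\[
s(\sigma')\le s(\sigma)+\delta_\sigma(Y)-2
\]
and $H'$ contains every $\gamma\in\Gamma$ with $|Y\cap\gamma A|\ge2$.
\end{lemma}

\begin{proof}
Let $\gamma_0=1,\gamma_1,\dots,\gamma_t$ represent the cosets $\gamma H$ with $|Y\cap\gamma A|\ge2$. Put
\[
H'=\langle H,\gamma_1,\dots,\gamma_t\rangle,\qquad A'=H'(A\cup Y).
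\]
Consider the orbits $H\gamma_i^{-1}y\subseteq A$ indexed by the pairs $(i,y)$ with $y\in Y\cap\gamma_iA$. They are pairwise distinct: if $H\gamma_i^{-1}y=H\gamma_j^{-1}y'$, then $y=y'$ because $Y$ is embedded, and then $i=j$ because the action is free. All of them lie in $H'Y$, which consists of $|Y|$ orbits of $H'$. Hence
\[
|A'/H'|\le|A/H|+|Y|-\sum_{i=0}^t|Y\cap\gamma_iA| .
\]
Since $\rk H'\le\rk H+t$, we get
\[
s(\sigma')-s(\sigma)\le|Y|-\sum_{i=0}^t|Y\cap\gamma_iA|+2t=\delta_\sigma(Y)-2. \qedhere
\]
\end{proof}

It follows that
\begin{equation}\label{eq:two}
\delta_\sigma(Y)\ge2\qquad\text{if $\sigma$ is closed, $Y\subseteq X$ is embedded and $|Y|\ge2$.}
\end{equation}
Indeed, if $|Y\cap\gamma A|\ge2$ for some $\gamma$, apply the lemma to $\gamma^{-1}Y$. Otherwise $\delta_\sigma(Y)=|Y|$.

\begin{lemma}\label{lem:compare}
Let $\sigma=(H,A)$ be closed, let $\sigma'=(H',A')\ge\sigma$, and let $Y\subseteq X$ be embedded. Then $\delta_{\sigma'}(Y)\le\delta_\sigma(Y)$. If $|Y\cap A'|\ge2$, then
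\[
\delta_\sigma(Y)-\delta_{\sigma'}(Y)\ge\delta_\sigma(Y\cap A')-2 .
\]
\end{lemma}

\begin{proof}
For a coset $C=gH'$ put $Y_C=Y\cap gA'$. If $\gamma H\subseteq C$, then $\gamma A\subseteq gA'$, so $Y\cap\gamma A=Y_C\cap\gamma A$. Therefore
\[
\delta_\sigma(Y)-\delta_{\sigma'}(Y)=\sum_{C\in\Gamma/H'}t_C,
\qquad
t_C=(|Y_C|-2)_+-\sum_{\gamma H\subseteq C}\bigl(|Y_C\cap\gamma A|-2\bigr)_+ .
\]
If $|Y_C|\le1$, then $t_C=0$. Otherwise $t_C\ge\delta_\sigma(Y_C)-2\ge0$ by \eqref{eq:two}. This proves the first claim. Keeping only the term $C=H'$ proves the second.
\end{proof}

For a closed state $\sigma$, a vertex $z\in Z$ and a set $F\subseteq N(z)$, define
\[
r_z^\sigma(F)=\min\{\delta_\sigma(Y):F\subseteq Y\subseteq N(z)\}.
\]
By \eqref{eq:two}, $r_z^\sigma(F)\ge2$ when $|F|\ge2$. Applying \eqref{eq:submod} and \eqref{eq:two} to sets that attain the minima gives
\begin{equation}\label{eq:LR}
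r_z^\sigma(L)+r_z^\sigma(R)\ge r_z^\sigma(L\cup R)+2
\qquad\text{if } L,R\subseteq N(z)\text{ and }|L\cap R|\ge2 .
\end{equation}
These numbers bound the cost of enlarging any state above $\sigma$.

\begin{lemma}\label{lem:cost}
Let $\sigma$ be closed and let $L\subseteq F\subseteq N(z)$ with $|L|\ge2$. If a state $\sigma'\ge\sigma$ contains $L$, then some state $\sigma''\ge\sigma'$ contains $F$ and satisfies
\[
s(\sigma'')\le s(\sigma')+r_z^\sigma(F)-r_z^\sigma(L).
\]
\end{lemma}

\begin{proof}
Write $\sigma'=(H',A')$. Choose $Y$ with $F\subseteq Y\subseteq N(z)$ and $\delta_\sigma(Y)=r_z^\sigma(F)$. Since $L\subseteq Y\cap A'$, Lemma~\ref{lem:compare} gives
\[
\delta_{\sigma'}(Y)-2\le\delta_\sigma(Y)-\delta_\sigma(Y\cap A')\le r_z^\sigma(F)-r_z^\sigma(L).
\]
Now apply Lemma~\ref{lem:absorb} to $\sigma'$ and $Y$.
\end{proof}

The \emph{potential} of a state is
\[
\Phi(\sigma)=\sum_{z\in Z/\Gamma}\bigl(\delta_\sigma(N(z))-2\bigr),
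\]
where $z$ runs over any set of orbit representatives. By \eqref{eq:two}, closed states have nonnegative potential. Every state has potential at most
\begin{equation}\label{eq:B}
B:=\sum_{z\in Z/\Gamma}\bigl(|N(z)|-2\bigr)=f_{ab}+f_{ac}-2f_a=h_{ab}+h_{ac}+h_b+h_c ,
\end{equation}
where the face numbers are those of $\Delta$.

Let $\sigma$ be closed and $\sigma'\ge\sigma$. Lemma~\ref{lem:compare} shows that no term of $\Phi$ increases from $\sigma$ to $\sigma'$, so $\Phi(\sigma')\le\Phi(\sigma)$. Suppose further that $z_1,\dots,z_n\in Z$ lie in distinct $\Gamma$-orbits and that $\sigma'$ contains sets $F_i\subseteq N(z_i)$ with $|F_i|\ge2$. The second part of that lemma, with $Y=N(z_i)$, gives
\begin{equation}\label{eq:drop}
\Phi(\sigma)-\Phi(\sigma')\ge\sum_{i=1}^n\bigl(r_{z_i}^\sigma(F_i)-2\bigr).
\end{equation}

\section{Adding a link to a state}

Say that a finite subcomplex $K\subseteq\tD$ \emph{has rate $q$} if the following holds. For every closed state $\sigma$ containing a $bc$-edge of $K$, there is a closed state $\sigma'\ge\sigma$ containing $X(K)$ with
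\[
\Phi(\sigma')+q\,s(\sigma')\le\Phi(\sigma)+q\,s(\sigma).
\]

\begin{lemma}\label{lem:one}
For each $z\in Z$, the link $\lk_{\tD}z$ has rate $1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cost} with $L$ the given edge and $F=N(z)$, and take a closure. The size increases by at most $r_z^\sigma(F)-2$. By \eqref{eq:drop}, the potential decreases by at least this amount.
\end{proof}

For the next lemma we need the $st$-ordering theorem of Lempel, Even and Cederbaum \cite{LEC}. It states that if $st$ is an edge of a finite $2$-connected graph, then the vertices can be ordered, starting at $s$ and ending at $t$, so that every other vertex has both an earlier and a later neighbor. The same is trivially true for a graph consisting of one edge.

\begin{lemma}\label{lem:two}
Let $P\subseteq\tD$ be a connected two-dimensional subcomplex whose vertices have colors $a,b,c$. Suppose that the vertex set of $P$ is embedded and that every vertex link in $P$ is a $2$-connected graph. Then $P$ has rate $2$.
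\end{lemma}

\begin{proof}
Since $2$-connected graphs have minimum degree at least two, every edge of $P$ lies in at least two triangles. Define a graph $J$ on $Z(P)$ by joining two vertices if their links in $P$ share an edge.

\emph{Step 1: $J$ is $2$-connected or a single edge.}
The graph $J$ has no isolated vertex, so it suffices to show that $J-z$ is connected for each $z\in Z(P)$.

Let $x\in X(P)$. The bipartite graph $\lk_Px$ stays connected when $z$ is deleted, and it still has a vertex of color $a$. Two vertices of color $a$ with a common neighbor $y$ in this graph are adjacent in $J$, because both their links contain $\{x,y\}$. Thus all neighbors of $x$ in $Z(P)\setminus\{z\}$ lie in one component $C(x)$ of $J-z$.

Each $bc$-edge $\{x,y\}$ of $P$ lies in a triangle avoiding $z$, so $C(x)=C(y)$. The $bc$-edges form a connected graph on $X(P)$, since a path in $P$ can be rerouted around a vertex of color $a$ through its link. Hence all the components $C(x)$ coincide. Every vertex of $Z(P)$ has a neighbor in $X(P)$, so $J-z$ is connected.

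\emph{Step 2: an ordering.}
Let $\sigma$ be a closed state containing a $bc$-edge $e$ of $P$. Two distinct vertices of $Z(P)$ have $e$ in their links, and they are adjacent in $J$. Take an $st$-ordering $z_1,\dots,z_n$ of $J$ with these two vertices as $z_1$ and $z_n$. Let $G_i=\lk_Pz_i$, with vertex set $F_i\subseteq N(z_i)$, and put
\[
L_i=F_i\cap\Bigl(e\cup\bigcup_{j<i}F_j\Bigr),\qquad
R_i=F_i\cap\Bigl(e\cup\bigcup_{j>i}F_j\Bigr).
\]
Every edge of $G_i$ lies in some $G_j$ with $j\ne i$, so it is contained in $L_i$ or in $R_i$. In particular, $L_i\cup R_i=F_i$.

Each of $L_i$ and $R_i$ contains an edge of $G_i$. For $i\in\{1,n\}$ we can take $e$, and for the other $i$ this follows from the ordering. If $|L_i\cap R_i|\le1$, then $L_i\setminus R_i$ and $R_i\setminus L_i$ are nonempty and no edge of $G_i$ joins them. This contradicts the $2$-connectivity of $G_i$. Hence $|L_i\cap R_i|\ge2$. Writing $r_i=r_{z_i}^\sigma$, we obtain from \eqref{eq:LR} that
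\begin{equation}\label{eq:sweeps}
\bigl(r_i(F_i)-r_i(L_i)\bigr)+\bigl(r_i(F_i)-r_i(R_i)\bigr)\le r_i(F_i)-2 .
\end{equation}

\emph{Step 3: two ways to add $P$.}
Starting from $\sigma$, add $F_1,F_2,\dots,F_n$ in this order using Lemma~\ref{lem:cost}. When $F_i$ is added, the current state already contains $L_i$. We reach a state containing $X(P)$, and the size increases by at most $\sum_i(r_i(F_i)-r_i(L_i))$.

Starting again from $\sigma$ and using the reverse order, we reach a state containing $X(P)$ with an increase of at most $\sum_i(r_i(F_i)-r_i(R_i))$.

Put $M=\sum_i(r_i(F_i)-2)$. By \eqref{eq:sweeps}, one of these two states has size at most $s(\sigma)+M/2$. Let $\sigma'$ be a closure of it. The vertices $z_i$ lie in distinct $\Gamma$-orbits, so \eqref{eq:drop} gives $\Phi(\sigma')\le\Phi(\sigma)-M$. Therefore $\Phi(\sigma')+2s(\sigma')\le\Phi(\sigma)+2s(\sigma)$.
\end{proof}

\section{Proof of the inequalities}

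\begin{proposition}\label{prop:grow}
Let $\Sigma\subseteq\Delta$ be a normal subcomplex of dimension $d-1$, and let $\tS$ be a component of its preimage in $\tD$. Suppose that $q=1$, or that $q=2$ and $\Sigma$ is doubly normal. For every closed state $\sigma$ containing a $bc$-edge $e$ of $\tS$, there is a closed state $\sigma'\ge\sigma$ with
\[
\Phi(\sigma')+q\,s(\sigma')\le\Phi(\sigma)+q\,s(\sigma)
\quad\text{and}\quad
s(\sigma')\ge h_b(\Sigma)+h_c(\Sigma)+2m(\Sigma,\Delta).
\]
\end{proposition}

\begin{proof}
Any two facets of $\tS$ are joined by a finite sequence of facets in which consecutive ones share $d-1$ vertices. Indeed, the vertex links of $\tS$ are finite normal complexes and so have the corresponding property \cite[\S4]{Klee}. One passes between vertex stars using that $\tS$ is pure and connected.

Suppose that two facets of $\tS$ share $d-1$ vertices and have different $bc$-edges. Then they share their vertex $z$ of color $a$, and they share the face $\tau$ formed by their vertices with colors outside $\{a,b,c\}$. Both $bc$-edges lie in $\lk_{\tD}z$, which has rate $1$. Both also lie in $\lk_{\tS}\tau$. Since $d\ge4$, the face $\tau$ is nonempty. Thus $\lk_{\tS}\tau$ has an embedded vertex set and is isomorphic to a two-dimensional link in $\Sigma$. If $\Sigma$ is doubly normal, it has rate $2$ by Lemma~\ref{lem:two}.

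Following such sequences of facets from $e$, we can therefore enlarge $\sigma$ to a closed state containing any prescribed finite set of $bc$-edges of $\tS$, without increasing $\Phi+qs$.

The stabilizer of $\tS$ in $\Gamma$ is a conjugate of the image of $\pi_1(\Sigma)$. Let $\gamma_1,\dots,\gamma_k$ generate it. Enlarge $\sigma$ as above to a closed state $\sigma^*$ that contains $\gamma_1e,\dots,\gamma_ke$ and a lift of every $bc$-edge of $\Sigma$.

For any state $(H,A)\ge\sigma^*$, the set $Y=\gamma_ie$ lies in $A\cap\gamma_iA$ and has $\delta_{(H,A)}(Y)=2$. So Lemma~\ref{lem:absorb} lets us add $\gamma_i$ to the subgroup without increasing the size. Do this for $i=1,\dots,k$ and take a closure $\sigma'=(H',A')$. Then $s(\sigma')\le s(\sigma^*)$ and $\Phi(\sigma')\le\Phi(\sigma^*)$, which gives the first inequality. The second holds because
\[
|A'/H'|\ge f_b(\Sigma)+f_c(\Sigma)\qquad\text{and}\qquad\rk H'\ge m(\Sigma,\Delta). \qedhere
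\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $e$ be a $bc$-edge of $\tS$. The state $\sigma_0=(\{1\},e)$ has size $0$, so it is closed. There is a closed state $\sigma_1$ with
\[
\Phi(\sigma_1)+2s(\sigma_1)\le B,\qquad s(\sigma_1)\ge h_b(\Sigma)+h_c(\Sigma)+2m(\Sigma,\Delta).
\]
If $\Sigma$ is a simplex, take $\sigma_1=\sigma_0$. Otherwise apply Proposition~\ref{prop:grow} with $q=2$.

Apply the proposition again, to $\sigma_1$ and the subcomplex $\Delta$ itself, with $q=1$. It gives a closed state $\sigma_2$. Since $\Phi(\sigma_2)\ge0$,
\[
\Phi(\sigma_1)+s(\sigma_1)\ge s(\sigma_2)\ge h_b(\Delta)+h_c(\Delta)+2m(\Delta).
\]
Hence
\[
B\ge h_b(\Delta)+h_c(\Delta)+2m(\Delta)+h_b(\Sigma)+h_c(\Sigma)+2m(\Sigma,\Delta).
\]
By \eqref{eq:B}, this is \eqref{eq:flag}.

There are $(d-2)\binom d2$ choices of a color $a$ and an unordered pair $\{b,c\}$ of other colors. Summing over them, in any balanced $(d-1)$-dimensional complex,
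\begin{equation}\label{eq:sums}
\sum(h_{ab}+h_{ac})=2(d-2)h_2,\qquad\sum(h_b+h_c)=(d-1)(d-2)h_1 .
\end{equation}
Summing \eqref{eq:flag} and dividing by $2(d-2)$ gives \eqref{eq:general}.
\end{proof}

Taking $\Sigma=\Delta$ proves \eqref{eq:sharp}.

\section{The case of equality}

By \eqref{eq:g}, the number $\bg$ vanishes on the boundary of the cross-polytope, is additive under connected sums, and increases by $4\binom d2$ under a handle addition. For manifolds of dimension at least three, a connected sum takes the free product of the fundamental groups, and a handle addition adds a free factor $\mathbb Z$. Thus every $\Delta\in\BH^d$ has a free fundamental group and satisfies $\bg=4\binom d2m(\Delta)$.

For the converse, let $\Delta$ be a balanced normal pseudomanifold with $d\ge4$ and $\bg=4\binom d2m(\Delta)$.

\subsection{Vertex links}

Inequality \eqref{eq:flag} with $\Sigma=\Delta$ must be an equality for every choice of $a,b,c$. Equivalently, $B=2(h_b+h_c+2m(\Delta))$. For a state $\sigma=(H,A)$ put
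\[
D(\sigma)=B-\Phi(\sigma)=\sum_{z\in Z/\Gamma}\ \sum_{\gamma H\in\Gamma/H}\bigl(|N(z)\cap\gamma A|-2\bigr)_+ .
\]
If $\sigma$ is closed, Proposition~\ref{prop:grow} with $\Sigma=\Delta$ and $q=2$ gives $\Phi(\sigma)+2s(\sigma)\ge B$. That is,
\begin{equation}\label{eq:tight}
D(\sigma)\le2s(\sigma)\qquad\text{for every closed state }\sigma .
\end{equation}
For a finite subcomplex $K\subseteq\tD$ put
\[
\omega(K)=\sum_{z\in Z(K)}\bigl(|N_K(z)|-2\bigr)_+,\qquad\theta(K)=2\bigl(|X(K)|-2\bigr)-\omega(K).
\]
All this notation depends on the choice of $a,b,c$.

Let $P$ be the link in $\tD$ of a vertex whose color is not in $\{a,b,c\}$. Let $\sigma$ be a closure of $(\{1\},X(P))$. Since $Z(P)$ is embedded, \eqref{eq:tight} gives
\begin{equation}\label{eq:link}
\omega(P)\le\sum_{z\in Z(P)}\bigl(|N(z)\cap X(P)|-2\bigr)\le D(\sigma)\le2\bigl(|X(P)|-2\bigr).
\end{equation}
Thus $\theta(P)=h_b(P)+h_c(P)-h_{ab}(P)-h_{ac}(P)\ge0$. Summing over the colors of $P$, and using \eqref{eq:sums} with $d-1$ in place of $d$, gives $\bg(P)\le0$.

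If $d\ge5$, then \eqref{eq:sharp} applies to $P$, so $\bg(P)=0$. We now use two results of Klee and Novik.
\begin{itemize}
\item A balanced normal pseudomanifold of dimension at least $3$ with $\bg=0$ is a stacked cross-polytopal sphere \cite[Theorem 4.1]{KN}.
\item For $d\ge5$, a connected balanced $(d-1)$-dimensional complex whose vertex links are all stacked cross-polytopal spheres lies in $\BH^d$ \cite[Corollary 4.12]{KN}.
\end{itemize}
Since $\Delta$ and $\tD$ have the same vertex links, $\Delta\in\BH^d$.

\subsection{Dimension three}

Now let $d=4$. The link $P$ in \eqref{eq:link} is a connected closed surface. Its $bc$-edges divide it into discs, one for each vertex of $Z(P)$. Euler's formula gives
\[
\omega(P)=2f_{bc}(P)-2|Z(P)|=2\bigl(|X(P)|-\chi(P)\bigr).
\]
So \eqref{eq:link} forces $\chi(P)=2$, and equality holds throughout \eqref{eq:link}. In particular, $N(z)\cap X(P)=N_P(z)$ for all $z\in Z(P)$. Since the vertex and the colors were arbitrary, we have shown:
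\begin{enumerate}
\item[(i)] Every vertex link $P$ is a $2$-sphere with $\theta(P)=0$. In particular, $\Delta$ is a closed $3$-manifold.
\item[(ii)] Any three pairwise adjacent vertices of $\tD$ form a face.
\end{enumerate}
We also need a consequence of planarity:
\begin{enumerate}
\item[(iii)] If $K$ is a subcomplex of a vertex link and $|X(K)|\ge2$, then $\theta(K)\ge0$.
\end{enumerate}
To see this, let $Z'$ be the set of $z\in Z(K)$ with $|N_K(z)|\ge3$. If $Z'$ is empty, the claim is clear. Otherwise the edges of $K$ between $Z'$ and $X(K)$ form a planar bipartite graph with at least four vertices. There are at most $2(|Z'|+|X(K)|)-4$ such edges, which is the claim.

A \emph{missing facet} of $\Delta$ is a set of four vertices that is not a face although all its proper subsets are faces.

\begin{lemma}\label{lem:prime}
If $\Delta$ has no missing facet, it is the boundary of the $4$-dimensional cross-polytope.
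\end{lemma}

\begin{proof}
In a balanced $2$-sphere, all vertex degrees are even and at least $4$, and their average is less than $6$. So some edge of $\tD$ has a $4$-cycle as its link. Let $w,w'$ be opposite vertices of this cycle. They have the same color, and their links $P=\lk_{\tD}w$ and $P'=\lk_{\tD}w'$ share two triangles. Let $a,b,c$ be the other three colors, in any order, and put $O=P\cap P'$.

\emph{Step 1: $\theta(O)=0$.}
For $\gamma\in\Gamma$ put $O_\gamma=\gamma P\cap P'$. These subcomplexes of $P'$ have pairwise disjoint vertex sets. Let $T$ be the finite set of $\gamma$ with $|X(O_\gamma)|\ge2$. It contains $1$. Put
\[
H_0=\langle T\rangle,\qquad A_0=H_0\bigl(X(P)\cup X(P')\bigr).
\]
Then $\rk H_0\le|T|-1$. Since $X(O_\gamma)\subseteq H_0X(P)$ for $\gamma\in T$, we have
\[
|A_0/H_0|\le|X(P)|+|X(P')|-\sum_{\gamma\in T}|X(O_\gamma)| .
\]
A closure $\sigma=(H,A)$ of $(H_0,A_0)$ therefore satisfies
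\begin{equation}\label{eq:s2}
s(\sigma)\le\bigl(|X(P)|-2\bigr)+\bigl(|X(P')|-2\bigr)-\sum_{\gamma\in T}\bigl(|X(O_\gamma)|-2\bigr).
\end{equation}

Next we bound $D(\sigma)$ from below. A $\Gamma$-orbit in $Z$ that meets only one of $P,P'$ contributes at least the corresponding term of $\omega(P)$ or $\omega(P')$. An orbit that meets both has a unique representative $z\in Z(P')$, and $z\in Z(O_\gamma)$ for a unique $\gamma$. Put
\[
Y=N_{\gamma P}(z)\subseteq\gamma A,\qquad Y'=N_{P'}(z)\subseteq A .
\]
This orbit contributes at least $(|Y|-2)+(|Y'|-2)$ if $\gamma\notin H$, and at least $|Y\cup Y'|-2$ if $\gamma\in H$. In both cases it contributes at least
\[
(|Y|-2)+(|Y'|-2)-\bigl(|Y\cap Y'|-2\bigr)_+ .
\]
Here $Y\cap Y'=N_{O_\gamma}(z)$. As $\omega(O_\gamma)=0$ for $\gamma\notin T$, we obtain
\begin{equation}\label{eq:D2}
D(\sigma)\ge\omega(P)+\omega(P')-\sum_{\gamma\in T}\omega(O_\gamma).
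\end{equation}
Combining \eqref{eq:tight}, \eqref{eq:s2} and \eqref{eq:D2} gives
\[
0\le2s(\sigma)-D(\sigma)\le\theta(P)+\theta(P')-\sum_{\gamma\in T}\theta(O_\gamma).
\]
By (i) and (iii), every term on the right vanishes. In particular, $\theta(O)=0$.

\emph{Step 2: the graph of $O$ is maximal planar.}
Suppose a vertex of $O$ has degree at most one in $O$. Choose $a$ different from its color. Deleting this vertex lowers $|X(O)|$ by one and $\omega(O)$ by at most one, so it makes $\theta$ negative. The remaining complex still contains the two shared triangles, and this contradicts (iii). So all degrees in $O$ are at least two.

Let $n=f_0(O)\ge4$. Summing $\theta(O)=0$ over the three choices of $a$ gives
\[
4n-12=\sum_{v}(\deg_Ov-2)=2f_1(O)-2n .
\]
Hence $f_1(O)=3n-6$. The graph of $O$ is planar, so it is the graph of a simplicial $2$-sphere $S$.

\emph{Step 3: conclusion.}
Let $\tau$ be the vertex set of a $3$-cycle in $P$. By (ii), all proper subsets of $\tau\cup\{w\}$ are faces of $\tD$. Since $\Delta$ has no missing facet, the image of $\tau\cup\{w\}$ is a face of $\Delta$. The star of $w$ maps isomorphically onto the star of its image, so $\tau\in P$. The same argument applies to $P'$.

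Thus the $2$-sphere $S$ is a subcomplex of both $2$-spheres $P$ and $P'$, and so $P=S=P'$. The connected $3$-manifold $\tD$ contains the suspension of $P$ with apexes $w,w'$. This suspension is a closed $3$-manifold, so it equals $\tD$.

The vertex set of $P$ now consists of all vertices of colors $a,b,c$. It is both $\Gamma$-invariant and embedded, so $\Gamma$ is trivial. By \eqref{eq:g}, we have $0=\bg(\Delta)=f_0(P)-6$. The only balanced $2$-sphere on six vertices is the boundary of the octahedron, and the lemma follows.
\end{proof}

We finish the proof of Theorem~\ref{thm:sharp} for $d=4$ by lexicographic induction on the pair of nonnegative integers $(\bg(\Delta),f_0(\Delta))$. By Lemma~\ref{lem:prime}, we may assume that $\Delta$ has a missing facet. Its boundary is an induced, two-sided $2$-sphere in the $3$-manifold $\Delta$.

Cut along this sphere and fill each of its two copies with a tetrahedron. This standard operation, due to Walkup \cite{Wa}, exhibits $\Delta$ either as a connected sum of two triangulated connected closed $3$-manifolds, or as a handle addition to one. The coloring pulls back, so the pieces and the gluing are balanced.

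Suppose $\Delta=\Delta_1\#\Delta_2$. Then
\[
\bg(\Delta_1)+\bg(\Delta_2)=24\,m(\Delta)\le24\,m(\Delta_1)+24\,m(\Delta_2).
\]
So both $\Delta_i$ attain equality in \eqref{eq:sharp}. Each has $\bg(\Delta_i)\le\bg(\Delta)$ and fewer vertices than $\Delta$. By induction both lie in $\BH^4$, and hence so does $\Delta$.

Suppose instead that $\Delta$ is obtained from $\Delta'$ by a handle addition. Then
\[
\bg(\Delta')=\bg(\Delta)-24=24\bigl(m(\Delta)-1\bigr)\le24\,m(\Delta').
\]
So $\Delta'$ attains equality in \eqref{eq:sharp}. By induction $\Delta'\in\BH^4$, and hence $\Delta\in\BH^4$. This completes the proof of Theorem~\ref{thm:sharp}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\beta_1(\Delta;\mathbb F)\le m(\Delta)$, with equality when $\pi_1(\Delta)$ is free. So the statements about \eqref{eq:betti} follow from Theorem~\ref{thm:sharp}.

Put $x=f_0/d$. Every color occurs at least twice, so $x\ge2$. A $d$-colorable graph on $f_0$ vertices has at most $\binom d2x^2$ edges. By \eqref{eq:g} and \eqref{eq:sharp},
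\[
2d(d-1)\,m(\Delta)\le\bg\le d(d-1)(x-1)(x-2).
\]
Solving for $x$ gives the bound on $f_0$.
\end{proof}

\section{The hypotheses}

Three examples show why Theorem~\ref{thm:sharp} needs its hypotheses.

\begin{enumerate}
\item \emph{Normality alone is not enough.} Take the complex on $\mathbb Z/3d\mathbb Z$ with facets $\{i,i+1,\dots,i+d-1\}$, colored by residues modulo $d$. It is balanced and normal, with $m=1$ and $h_2=\binom d2$. So it attains \eqref{eq:klee}, and any improvement for normal complexes must use further data, such as the subcomplex $\Sigma$ in Theorem~\ref{thm:general}.

\item \emph{The condition $d\ge4$ is needed.} A balanced triangulation of a connected closed surface has $\bg=6(2-\chi)=6m$. This is less than $12m$ unless the surface is a sphere.

\item \emph{The theorem does not extend to simplicial posets.} Klee also proved \eqref{eq:klee} for balanced simplicial posets. The antipodal quotient of the boundary of the cross-polytope is such a poset. It realizes the closed manifold $\mathbb{RP}^{d-1}$ and has $h_1=0$, $h_2=\binom d2$ and $m=1$. Our argument does not apply to it because the sets $N(z)$ are not embedded.
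\end{enumerate}

\end{document}
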